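\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nd}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Snake-in-the-Box Codes for Rank Modulation\\ with an Even Number of Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A snake-in-the-box code for rank modulation is a cyclic list of permutations in which each one is obtained from its predecessor by a push-to-the-top operation, and no two differ by an adjacent transposition. Let $M_n$ be the largest size of such a code in $S_n$. Holroyd proved that $M_n=n!/2$ for odd $n\ge7$. For even $n$ it was known that $M_n=(1-o(1))n!/2$, and Holroyd suggested that $M_n\ge n!/2-O(n^2)$. We prove that
\[
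M_n=\frac{n!}{2}-n^2-1
\]
for every sufficiently large even $n$. The construction merges necklaces while avoiding a prescribed set of permutations. The matching upper bound comes from a conservation law for the first three symbols of the codewords.
\end{abstract}

\section{Introduction}

In the rank modulation scheme for flash memories~\cite{JMSB}, a group of $n$ cells stores the permutation which lists the cells by decreasing charge. Charge is easy to add and expensive to remove, so the stored permutation is changed by raising one cell above all the others. This is the push-to-the-top operation. A small error in the charges exchanges two adjacent entries of the permutation, and so it has length one in Kendall's $\tau$-metric. A cyclic Gray code which uses push-to-the-top operations and detects every such error is called a snake-in-the-box code. The basic problem is to find the largest size $M_n$ of such a code.

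The problem was posed by Yehezkeally and Schwartz~\cite{YS12}, who observed that $M_n\le n!/2$ and gave a recursive construction for odd $n$. Horovitz and Etzion~\cite{HE} improved the recursion to obtain a constant fraction of $S_n$. They also proposed a construction of size $n!/2-n+2$, which Zhang and Ge~\cite{ZG1} proved to work for all odd $n\ge5$. Holroyd~\cite{Hol} then settled the odd case by proving that $M_n=n!/2$ for odd $n\ge7$.

These codes contain only even permutations. When $n$ is even, such a code can never move its last symbol. A long code must therefore contain permutations of both parities, and each odd codeword excludes $n-1$ even permutations. Horovitz and Etzion asked whether $M_n>M_{n-1}$ is possible for even $n$. Zhang and Ge~\cite{ZG2} constructed codes of size about $n!/4$, and Yehezkeally and Schwartz~\cite{YS17} reached $(1-o(1))n!/2$. Holroyd~\cite{Hol} showed that $M_6\ge315$, suggested that $M_n\ge n!/2-O(n^2)$, and outlined a possible approach. In the other direction, the bound of~\cite{YS12} gives $M_n\le n!/2-\Omega(n)$.

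We determine $M_n$ exactly. For every sufficiently large even $n$,
\[
M_n=\frac{n!}{2}-n^2-1 .
\]
This proves the bound suggested by Holroyd and, together with his theorem, gives $M_n$ for all but finitely many $n$. We do not compute the threshold, and we make no claim for small even $n$.

Several ingredients come from earlier work. Merging three cycles at a time along a tree in a hypergraph is the method of~\cite{HE}. The merge of six cycles, which changes the parity of the number of cycles, is due to Holroyd~\cite{Hol}. Short passages through odd permutations, as a way to change the last symbol, appear in~\cite{Hol} and~\cite{YS17}.

The paper is arranged as follows. Section~\ref{sec:pre} gives the definitions and the conservation law. Section~\ref{sec:frame} develops a framework for covering all even permutations outside a prescribed set. Section~\ref{sec:cons} uses it to construct the codes. Section~\ref{sec:count} counts the permutations which a code must miss, and Section~\ref{sec:upper} derives the upper bound. Section~\ref{sec:concl} lists some open problems.

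\section{Preliminaries}\label{sec:pre}

We write $\pi=[\pi(1),\dots,\pi(n)]$, and $\pi(i,j)$ for the ordered pair $\pi(i)\pi(j)$. Operations on positions are written on the right. The \emph{transition} $t_k$ moves the symbol in position $k$ to the front, and $s_i$ exchanges positions $i$ and $i+1$. The permutations $\pi s_i$ are the \emph{neighbours} of $\pi$, and $N(X)$ is the set of neighbours of members of $X$. Distance always means distance in this graph, which is Kendall's $\tau$-distance. Two permutations have at most two common neighbours.

A \emph{$\mK$-snake} is a cyclic sequence of distinct permutations, each obtained from the previous one by a transition, no two of which are neighbours. In particular it does not use $t_2$. The transition $t_k$ preserves parity exactly when $k$ is odd.

Let $n$ be even and large. \emph{Class $x$} is the set of even permutations which end with $x$. A transition between even permutations stays within a class. Let $v$ be an odd codeword of a $\mK$-snake.
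\begin{itemize}
\item If the predecessor of $v$ is even, its class is the \emph{source} of $v$. The source is $v(1)$ if the transition is $t_n$. Otherwise it is $v(n)$, and we call $v$ an \emph{outlet}.
\item If the successor of $v$ is even, its class is the \emph{destination} of $v$. The destination is $y(v):=v(n-1)$ if the transition is $t_n$. Otherwise it is $v(n)$, and we call $v$ an \emph{inlet}.
\end{itemize}

A \emph{node} is an ordered pair of distinct symbols. We regard a permutation $\pi=[a,b,c,\dots]$ as an \emph{arc} $abc$ from the node $bc$ to the node $ab$. We put $\partial\pi=\nd{ab}-\nd{bc}$, a formal difference, and extend $\partial$ additively to sets. When classes have to be distinguished, each class $x$ has its own copy $\nd{ab}_x$ of each node.

\begin{lemma}\label{lem:cons}
Let $R$ be the set of even permutations missed by a $\mK$-snake. Then
\begin{equation}\label{eq:cons}
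\partial R=\sum_v\nd{v(1,2)}_{\mathrm{destination}(v)}-\sum_v\nd{v(2,3)}_{\mathrm{source}(v)},
\end{equation}
where the sums run over the odd codewords which have a destination and a source, respectively.
\end{lemma}
\begin{proof}
If $\pi'=\pi t_k$ with $k\ge3$, then $\pi'(2,3)=\pi(1,2)$. Hence a maximal run of even codewords, preceded by $v$ and followed by $v'$, has $\partial$ equal to $\nd{v'(2,3)}-\nd{v(1,2)}$. A whole class has $\partial=0$.
\end{proof}

\section{Framework for Merging Necklaces}\label{sec:frame}

In this section we show that, for the sets $R$ which we need, the conservation law is the only obstacle to covering the rest of a class by one path. We first merge necklaces in the presence of deletions, and then route a path around the missing permutations. Throughout the section $m$ is odd and large, and permutations have $m$ symbols.

A \emph{necklace} is an orbit of $t_m$ on the even permutations. Fix a \emph{marker} symbol, and write a necklace as the sequence $x(1),\dots,x(m-1)$ of symbols which follow the marker cyclically. The necklaces then form a coset of $A_{m-1}$. \emph{Port $l$} of $x$ is the permutation in $x$ which ends with $x(l)$.

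A \emph{link at $l$} is a set of three or six necklaces which agree except in the last three or five of the positions $1,\dots,l$, where they read
\[
abc,\ cab,\ bca\qquad\text{or}\qquad abcde,\ abecd,\ dabec,\ cdabe,\ cdeab,\ bcdea .
\]
It \emph{uses} port $l$ of each member. If these ports are $\pi_1,\pi_2,\dots$ in the displayed cyclic order, then $\pi_it_m$ equals $\pi_{i+1}t_{m-2}$ or $\pi_{i+1}t_{m-4}$. Suppose that the ports lie on distinct cycles and that each is followed by $t_m$. Sending $\pi_{i+1}$ to $\pi_it_m$ for all $i$ then merges these cycles into one.

A \emph{spanning tree} of a set of necklaces is a family of links inside the set, using no port twice, whose incidence graph with the set is a tree. Its links can be applied one after another to obtain a single cycle. A \emph{block} on an interval of positions is obtained from one necklace by applying all even permutations to that interval.

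\begin{lemma}\label{lem:block}
Consider a block on $k$ positions. If $k\ge4$, the block with any one necklace deleted has a spanning tree. If $k\ge5$, so does the whole block. No link is at either of the first two positions of the interval.
\end{lemma}
\begin{proof}
We write only the symbols in the interval. Let $k=4$, with symbols $a,b,c,d$, and let the deleted necklace begin with $d$ and end with $c$. The necklaces with a given first symbol form a link, and so do those with a given last symbol. The links ``first $a$'', ``last $b$'', ``first $c$'', ``last $a$'', ``first $b$'' form a path which covers the other eleven necklaces.

For $k\ge5$, split the block into $k$ sub-blocks by the last symbol. Each sub-block has a tree which omits one necklace of our choice.

Let $k=5$. The necklaces with a given first two symbols form a link. In the sub-blocks $a,b$ omit the necklaces which begin with $dc$, and in the sub-blocks $c,d$ omit those which begin with $ba$. If a necklace is deleted, name the symbols so that it begins with $ac$ and ends with $e$, omit it from sub-block $e$, and add the links which begin with $ab,ba,cd,dc$. If none is deleted, name the symbols so that $abcde$ is in the block, omit it from sub-block $e$, and add the displayed link of size six and the links which begin with $ba,dc$.

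Let $k\ge6$, and let $B_0,\dots,B_{k-1}$ be the sub-blocks, with no deletion in $B_1$. Any three of them are joined by $(k-3)!\ge6$ disjoint links at the last position. Choose links for the triples $(B_0,B_1,B_2),(B_0,B_3,B_4),\dots$ which avoid the deleted necklace. If $k$ is even, the last triple is $(B_0,B_{k-1},B_1)$, and we omit from $B_1$ the necklace of this last link. Induction provides trees in the sub-blocks.
\end{proof}

Fix $d\ge3$. The \emph{window} consists of the last $5d$ positions, divided into $d$ intervals of length five. Let $H\cong A_5^d$ permute each interval evenly. A \emph{cell} is an orbit of $H$ on the necklaces.

\begin{lemma}\label{lem:cell}
A cell with at most $d$ necklaces deleted has a spanning tree whose links are at the last three positions of the intervals.
\end{lemma}
\begin{proof}
We use induction on the number $d$ of intervals; the case $d=1$ is Lemma~\ref{lem:block}. Choose an interval on which the deleted necklaces do not all agree, or any interval if at most one is deleted. Fixing its content splits the cell into $60$ layers. Each has at most $d-1$ deletions, and so has a spanning tree. One of the $60^{d-1}>d$ blocks on the chosen interval has no deletion, and its spanning tree joins the layers.
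\end{proof}

\begin{lemma}\label{lem:global}
Let $m$ be large in terms of $d$. Let $Z$ be a set of necklaces with fewer than $d$ members in each cell, and let $Z'\subseteq Z$. The necklaces outside $Z'$ have a spanning tree which uses members of $Z$ only at ports in the window.
\end{lemma}
\begin{proof}
Put $k=m-1-5d$, and let $A_k$ act on the first $k$ positions. Call an orbit of $A_k\times H$ a \emph{slab}. There are at most $m^{5d}$ slabs. Consecutive $3$-cycles generate $A_{m-1}$, so the slabs are connected by links of size three at the first two positions of the intervals. Choose a spanning tree of the resulting graph on the slabs. Each of its edges is realized by two members of a link, and we call the third member \emph{spare}.

Such a link may be translated by $A_{k-2}$, and by the factors of $H$ on at least $d-2$ intervals, without changing the slabs involved. Since $(k-2)!/2$ exceeds any fixed power of $m$, translations of the first kind let us place different links in different cells. Since $60^{d-2}>3d$, translations of the second kind let us avoid $Z$.

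Delete $Z'$ and the spare necklaces, and span each cell by Lemma~\ref{lem:cell}. The cells of a slab correspond to the necklaces of a block on the first $k$ positions, so Lemma~\ref{lem:block} gives a tree joining them. Each of its links has $60^d>6d$ translates under $H$, and we take one which avoids $Z$ and the spare necklaces. Finally, the links chosen first join the slabs and attach the spare necklaces. The three kinds of links are at different positions, so no port is used twice.
\end{proof}

Now let some symbols be \emph{special}. The others are \emph{ordinary}, and are named $1,\dots,M$. For odd $k$ with $3\le k<m$, the operation $\rho_k=t_kt_m^{-1}$ moves the symbol in position $k$ to the end. A \emph{route} is a sequence of permutations, each obtained from the previous one by some $\rho_k$. All its terms have the same first two symbols. The \emph{table} of a permutation is the cyclic order of its symbols in positions $3,\dots,m$. The \emph{ordinary order} is the cyclic order of its ordinary symbols.

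\begin{lemma}\label{lem:route}
Suppose that there are at least three special symbols. Let $x,x'$ have the same parity, the same ordinary order, and the same first two symbols, both special. Then there is a route from $x$ to $x'$, with distinct terms, along which the ordinary order is constant.
\end{lemma}
\begin{proof}
The operation $\rho_3$ rotates positions $3,\dots,m$ and keeps the table. Combining it with $\rho_5$, we can replace any three consecutive symbols $p,q,r$ of the table by $r,p,q$. Fix a special symbol $s$ in the table. By jumping over two symbols at a time, it reaches every place which parity allows.

Let $p,q$ be consecutive in the table with $s$ removed, and not both ordinary. Bring $s$ just before $p$ or between $p$ and $q$. Then $s,p,q\to q,s,p$ or $p,s,q\to q,p,s$ exchanges $p$ and $q$. Such exchanges connect all tables with the given ordinary order. A shortest route has distinct terms.
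\end{proof}

A permutation is \emph{straight} if its ordinary symbols appear in increasing order and its first three symbols and last symbol are special. Let $\cT$ be the set of transpositions $(i\;\,i+1)$, $1\le i<M$. They act on symbols and are written on the left.

\begin{theorem}\label{thm:fill}
Fix $\kappa$, and let $m$ be odd and sufficiently large, with at most $\kappa$ special symbols. Let $R_0$ be a set of at most $\kappa$ straight even permutations, and $V$ a set of at most $\kappa$ straight odd permutations. Let $u\ne w$ be straight even permutations outside $R_0$. Suppose that
\[
\partial V=0,\qquad \partial R_0=\nd{w(2,3)}-\nd{u(1,2)} .
\]
Then there is a path of odd-index transitions from $w$ to $u$ whose vertices are exactly the even permutations outside $R=R_0\cup\cT V$.
\end{theorem}
\begin{proof}
Put $X=(R\cup\{w\})t_m^{-1}$ and $Y=R\cup\{u\}$. We join $X\setminus Y$ to $Y\setminus X$ by routes, turn the routes into a cycle cover, and merge its cycles.

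\emph{Pairing.} By hypothesis, each node begins equally many members of $(R_0\cup\{w\})t_m^{-1}$ as of $R_0\cup\{u\}$. Cancel the common members, and match the rest in pairs $(x_f,y_f)$ with $x_f(1,2)=y_f(1,2)$. If $w$ is not one of the $x_f$, add the pair $(w,w)$. For all these pairs put $\cT_f=\{\mathrm{id}\}$. Treat $Vt_m^{-1}$ and $V$ in the same way, with $\cT_f=\cT$. There are at most $2\kappa+2$ pairs. Apart from $(w,w)$, the pairs $(\tau x_f,\tau y_f)$ with $\tau\in\cT_f$ match $X\setminus Y$ with $Y\setminus X$.

\emph{Routes.} Choose ordinary symbols $e_f,g_f\in[10,M/4]$, all differing by at least $10$, as follows. The symbol $e_f$ has an odd position in $x_f$, and $g_f$ has an odd position in $y_f$. Moreover, $g_f-1$ and $g_f$ are adjacent in every member of $R_0\cup V\cup\{u,w\}$. Let $U$ be the cyclic order $1,\dots,M$, and let $U_f$ be $U$ with $e_f$ moved between $M$ and $1$.

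Define three permutations by going backwards from $y_f$. Obtain $y'_f$ by moving the last symbol of $y_f$ to just before $g_f$. Obtain $y''_f$ by rotating positions $3,\dots,m$ of $y_f'$ until $e_f$ is last. In $y''_f$ the symbol $y_f(3)$ lies between $M$ and $1$, so we can move $e_f$ to an odd position between $M$ and $1$. Call the result $y'''_f$.

The route $P_f$ starts at $x_f$ and moves $e_f$ to the end. It goes on to $y'''_f$ by Lemma~\ref{lem:route}, steps to $y''_f$, rotates to $y'_f$ by $\rho_3$, and steps to $y_f$. Its interior terms form a first part, with ordinary order $U_f$, and a second part, with the table of $y'_f$. We use all the routes $\tau P_f$ with $\tau\in\cT_f$.

We claim that their interior terms lie in distinct necklaces, none of which meets $R\cup\{u,w\}$. A nontrivial renaming of at most four symbols cannot preserve $U$ or any $U_f$, and cannot carry one of these orders to another. So the orders $\tau U$ and $\tau U_f$, for $\tau\in\cT\cup\{\mathrm{id}\}$, are all distinct. Thus a necklace determines $\tau$, and in a first part it determines $f$ as well.

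Now undo $\tau$ in a necklace with ordinary order $\tau U$, and count the special symbols between $g_f-1$ and $g_f$. There are one or three in the second part of $P_f$. There are zero or two in the second part of any other route, and none in the members of $R_0\cup V\cup\{u,w\}$. Finally, the interior terms of one route are distinct and have the same first symbol, so they lie in distinct necklaces. This proves the claim.

\emph{The cycle cover.} For consecutive terms $\pi,\pi\rho_k$ of a route, let the successor of $\pi$ be $\pi t_k=\pi\rho_kt_m$. Let the successor of $u$ be $w$; this step is only formal. Let the successor of every other even $\pi\notin R$ be $\pi t_m$. By the claim, this defines a permutation of the even permutations outside $R$.

Let $Z$ be the set of necklaces which meet a route or $R\cup\{u,w\}$. The necklaces outside $Z$ are cycles of the cover. Every other cycle contains a step of a route, since $w$ starts a route. Such a cycle runs through all the interior necklaces of that route in full. Take the first of them as the \emph{representative} of the cycle. Only one of its permutations, the term of the route, is not followed by $t_m$. With $\lfloor M/2\rfloor$ as the marker, this term is a port numbered $m/2+O(\kappa)$, which is outside any window of bounded length.

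\emph{Merging.} We bound the number of members of $Z$ in a cell, independently of $d$. Each member has the form $\tau x$, where $x$ has ordinary order $U$ or $U_f$ and $\tau\in\cT\cup\{\mathrm{id}\}$. There are at most $2\kappa+3$ choices of this order, and three choices for the symbol of $x$ in the place of the marker. Given the cell, there are at most $5^\kappa$ choices for the positions of the special symbols. These choices determine $x$.

If $\tau x$ and $\tau'x$ are distinct and lie in the same cell, then $\tau'\tau$ permutes every interval evenly and fixes all other positions. So $\tau$ and $\tau'$ act within the same interval, which leaves at most ten choices of $\tau$. We may therefore fix $d>30\cdot5^\kappa(2\kappa+3)$.

Apply Lemma~\ref{lem:global}, with $Z'$ the set of members of $Z$ which are not representatives. The vertices of the tree correspond to the cycles of the cover, and every port it uses is followed by $t_m$. Its links therefore produce a single cycle. Deleting the step from $u$ to $w$ gives the path.
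\end{proof}

\section{A Direct Construction}\label{sec:cons}

In this section we choose $n$ odd codewords, remove their $n(n-1)$ neighbours, and restore the conservation law by removing $2n+1$ further permutations. Theorem~\ref{thm:fill} then supplies the even codewords.

Write $n=4r$ or $n=4r+6$. Name the symbols $a_i,b_i,c_i,z_i$, $1\le i\le r$, together with $1,2,3,4,5,z_0$ in the second case. Put $c_{r+1}=c_1$ in the first case and $c_{r+1}=5$ in the second. The classes will be visited in the cyclic order
\begin{align*}
n=4r:&\quad b_1,\dots,b_r,\ (a_4,z_4,c_3),(a_5,z_5,c_4),\dots,(a_3,z_3,c_2),\quad\text{indices modulo }r;\\
n=4r+6:&\quad b_1,\dots,b_r,\ 4,3,a_1,z_1,2,z_0,5,\ (a_2,z_2,c_1),\dots,(a_r,z_r,c_{r-1}),\ 1,c_r .
\end{align*}
The odd codewords come in \emph{groups}. Those of group $i$ end with $z_i$ and begin as follows; group $0$ is present only when $n=4r+6$.
\[
\begin{array}{c|c|c|l}
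&\text{outlet}&\text{inlet}&\text{others}\\\hline
i\ge1&c_{i+1}a_ib_ic_i&a_ib_ic_ic_{i+1}&b_ic_ic_{i+1}a_i,\quad c_ic_{i+1}a_ib_i\\
i=0&1234&2314&3124,\quad1453,\quad4512,\quad5142
\end{array}
\]
An outlet is entered by $t_{n-2}$, and an inlet is left by $t_{n-2}$. All other transitions at odd codewords are $t_n$. Every symbol is then the source of exactly one odd codeword.

If $v$ is not an inlet, let $y(v)$ be the symbol which follows its source in the cyclic order. Give each inlet the same $y$ as the outlet of its group. The source of each inlet is followed by its own $z_i$, so the destinations agree with the cyclic order. No $y(v)$ is a symbol $z_i$ or one of the first four symbols of $v$.

Let $\Sigma_i$ consist of all symbols prescribed so far for group $i$, together with one further symbol $p(v)\notin\{z_0,\dots,z_r\}$ for each $v$ in the group, all distinct. Define
\[
v=[\text{the four prescribed symbols},\ \text{the rest of }\Sigma_i,\ \mu_i,\ p(v),\ y(v),\ z_i],
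\]
where $\mu_i$ lists the symbols outside $\Sigma_i$ in a fixed global order. The rest of $\Sigma_i$ is ordered so that $v$ is odd. Let $W$ be the set of these $n$ permutations.

\begin{lemma}\label{lem:apart}
No two members of $W$ have a common neighbour. The prescribed predecessors and successors of members of $W$ are not in $N(W)$.
\end{lemma}
\begin{proof}
No member of $W$ has a symbol $z_j$ in position $1$, $2$ or $n-1$. Let $v$ be in group $i$. Then $vt_n$ begins with $z_i$, and so is not in $N(W)$. The neighbours of $v$ and the permutations $vt_n^{-1}$, $vt_{n-2}^{\pm1}$ end either with $z_i$, or with $z_i$ followed by a symbol which is not a $z_j$. So they can be adjacent only to members of group $i$.

Two members of this group are far apart because of the symbols $p(v)$. In $vt_n^{-1}$ and $vt_{n-2}^{\pm1}$ the long word $\mu_i$ is shifted by one position, so these are not adjacent to any member of the group.
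\end{proof}

We now choose \emph{extra} arcs so that, in every class, $N(W)$ and the extra arcs together satisfy~\eqref{eq:cons}.

Consider class $z_i$. The inlet $v$ and the outlet $v'$ of group $i$ have $v(1,2)=v'(2,3)$, so we need $\partial=0$. The members of $N(W)$ in this class are the $vs_j$ with $v$ in group $i$ and $j\le n-2$. The arcs of the group form closed walks. Hence so do the arcs $vs_j$ with $j\ge4$, and so do the arcs $vs_1,vs_2$, since $\partial(vs_1)+\partial(vs_2)=\nd{v(2,1)}-\nd{v(3,2)}$. It remains to balance the arcs $vs_3$. For $i\ge1$ write $a,b,c,f$ for $a_i,b_i,c_i,c_{i+1}$. The following lists are closed walks, with the extra arcs underlined:
\begin{align*}
i\ge1:&\quad \underline{acf},\ fac,\ \underline{bfa},\ abf,\ \underline{cab},\ bca,\ \underline{fbc},\ cfb;\\
i=0:&\quad \underline{245},\ 124,\ 512,\ \underline{451},\ \underline{345},\ 234,\ \underline{523},\ 452\qquad\text{and}\qquad\underline{431},\ 143,\ 314 .
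\end{align*}

Next consider any other class $x$, entered through $v$ and left through $v'$. Let $\tilde v$ be the inlet of the group of $v$ if $v$ is an outlet, and let $\tilde v=v$ otherwise. The members of $N(W)$ in class $x$ are $vs_{n-1}$ and $\tilde vs_{n-1}$, which may coincide. They form a walk from $\tilde v(2,3)$ to $v(1,2)$. So we need a walk from $v'(2,3)$ to $\tilde v(2,3)$.

The table lists $\tilde v(2,3)\,|\,v'(2,3)$ for every such class. An entry $pq|qs$ needs the one extra arc $pqs$. An entry $pq|st$ with four distinct symbols needs the two extra arcs $qst$ and $pqs$.
\[
\begin{array}{l|l|l}
&\text{one extra arc}&\text{two extra arcs}\\\hline
\text{general}&b_{i+1}:\ c_ic_{i+1}|c_{i+1}c_{i+2}&a_{i+2}:\ c_{i+1}a_i|b_{i+2}c_{i+2}\\
&c_{i-1}:\ b_ic_i|c_ia_{i-1}&\\\hline
\text{exceptions, }n=4r&&a_4:\ c_rc_1|b_4c_4,\quad b_1:\ c_3a_2|c_1c_2\\\hline
\text{exceptions, }n=4r+6&4:\ c_r5|51,\quad 3:\ 51|12&a_1:\ 12|b_1c_1,\quad a_2:\ 14|b_2c_2,\quad 2:\ b_1c_1|31\\
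&5:\ 31|14,\quad c_r:\ 45|5a_r&1:\ c_ra_{r-1}|45,\quad b_1:\ 5a_r|c_1c_2
\end{array}
\]
For $n=4r$ the number of extra arcs is $4r+(2r-1)+2(r+1)=2n+1$. For $n=4r+6$ it is $(4r+5)+(2r+2)+2(r+3)=2n+1$.

\begin{theorem}\label{thm:lower}
For every sufficiently large even $n$ there is a $\mK$-snake in $S_n$ of size $n!/2-n^2-1$.
\end{theorem}
\begin{proof}
Fix a class and drop its last symbol. After renaming, it becomes the set of even permutations of $m=n-1$ symbols. Declare special the remaining symbols of $\Sigma_i$ for the one or two groups through which the class is entered and left. Number the ordinary symbols according to the global order.

Let $w$ and $u$ be the prescribed first and last codewords of the class. They are straight, and they lie outside $N(W)$ by Lemma~\ref{lem:apart}. They are distinct: in class $z_i$ the word $\mu_i$ is shifted in opposite directions, and in the other classes only $w$ begins with a symbol $z_j$.

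In class $z_i$ let $V$ be group $i$, and in the other classes let $V$ be empty. The members of $N(W)$ in the class are $\cT V$ and a bounded number of straight permutations. Let $R_0$ consist of the latter, together with one new straight permutation for each extra arc, different from $u$ and $w$. This is possible because the number of straight even permutations with three given special symbols in front tends to infinity with $n$.

The hypotheses of Theorem~\ref{thm:fill} hold with an absolute constant $\kappa$. Join the resulting $n$ paths through $W$ in the chosen cyclic order. No even codeword is in $N(W)$, so we obtain a $\mK$-snake. Its size is $n!/2-n(n-1)-(2n+1)+n$.
\end{proof}

\section{Counting the Missing Permutations}\label{sec:count}

In this section and the next, we assume that $n$ is even and large and that some $\mK$-snake has at least $n!/2-n^2$ codewords, and we derive a contradiction. Let $W$ be its set of odd codewords and $R$ the set of even permutations which it misses. After exchanging the names of two symbols if necessary, $|W|\le n!/4$. We have
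\begin{equation}\label{eq:assume}
N(W)\subseteq R,\qquad |R|-|W|\le n^2 .
\end{equation}

\begin{lemma}\label{lem:few}
Every class is a source and a destination. We have $|W|=n+k$ with $0\le k=O(\log n)$, and $|N(W)|\ge n^2-7n$. Every permutation is within distance two of at most $k+6$ members of $W$.
\end{lemma}
\begin{proof}
We start with a standard expansion argument (cf.~\cite{BS}). By~\eqref{eq:assume}, $|Ws_i\setminus Ws_j|\le n^2$, and so $|Ws_is_j\setminus W|\le n^2$. Every $g\in A_n$ is a product of at most $n^2/4$ elements $s_is_j$, so $|Wg\setminus W|\le n^4/4$. The average of $|Wg\setminus W|$ over $A_n$ is at least $|W|/2$. Hence $|W|\le n^4/2$ and $|R|\le n^4$. The snake therefore meets every class, and must enter and leave each one.

For each $x$ choose an odd codeword with source $x$, and let $W_0$ be the set of these $n$ codewords. The one with source $x$ begins or ends with $x$. So any permutation is within distance two of at most six of them. It follows that $|N(W_0)|\ge n(n-1)-6n$, and that each member of $W_1=W\setminus W_0$ has at most $12$ neighbours in $N(W_0)$.

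Inversion sets embed the neighbour graph in a hypercube, and $h$ vertices of a hypercube span at most $\frac12h\log_2h$ edges~\cite{Hart}. Applied to $W_1\cup N(W_1)$, which has at most $n^5$ vertices, this gives $|N(W_1)|\ge kn/(3\log_2n)$. Thus
\[
n^2\ge|N(W)|-|W|\ge n^2-8n+k\Bigl(\frac{n}{3\log_2n}-13\Bigr),
\]
and $k=O(\log n)$.
\end{proof}

For $v=[a,b,c,d,\dots,y,z]\in W$, listing the neighbours gives
\begin{equation}\label{eq:star}
\partial N(v)=(n-5)\bigl(\nd{ab}_z-\nd{bc}_z\bigr)+\bigl(\nd{ba}_z-\nd{cb}_z\bigr)+\bigl(\nd{ab}_z-\nd{bd}_z\bigr)+\bigl(\nd{ab}_y-\nd{bc}_y\bigr).
\end{equation}
We call $z$ the \emph{hub} of $v$, and say that $v$ \emph{carries the letter} $a$. A hub also stands for the set of odd codewords which end with it, and $L_z$ is their number.

Within each hub, choose a largest partial injection $\phi$ such that $(\phi v)(1,2)=v(2,3)$. Let $j$ be the total number of odd codewords at which $\phi$ is undefined. The snake is \emph{regular} if $k=j=0$. \emph{We assume that it is regular until Lemma~\ref{lem:irreg}.}

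Then $\phi$ permutes each hub, in cycles of length at least three, and $v,\phi v,\phi^2v$ carry $v(1),v(2),v(3)$. Each class is a source once and a destination once, and the map from sources to destinations is a single $n$-cycle. In particular:
\begin{itemize}
\item[(P1)] A hub has at most one outlet and at most one inlet.
\item[(P2)] Non-outlets carry distinct letters.
\item[(P3)] Non-inlets have distinct values of $y$, and none of these values is a hub with an inlet.
\end{itemize}
A letter is \emph{repeated} if it has more than one carrier. A hub is \emph{doubled} if two of its members carry the same letter. Two odd codewords are \emph{twins} if they begin with the same node, which is then a \emph{twin node}.

\begin{lemma}\label{lem:struct}
\begin{itemize}
\item[(a)] Two hubs have at most two common letters. If they have two, each is carried by the outlet of one hub and by a non-outlet of the other. A doubled hub has only one letter carried twice, has $L_z\ge6$, and has at most one letter in common with any other hub.
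\item[(b)] Twins lie in different hubs, and can be named $u,u'$ so that $u$ and $\phi u'$ are outlets. No symbol is both the first symbol of a twin node and the second symbol of a twin node.
\item[(c)] Two odd codewords with a common neighbour form a pair of one of two types. Each hub meets at most one such pair.

Type I: $[a,b,c,\alpha]$ and $[b,c,a,\alpha]$, with the common neighbour $[b,a,c,\alpha]$. One of them is an inlet, and their hub has $L_z\notin\{4,5\}$.

Type II: twins $u$ and $u'=us_3s_{n-1}$, with the common neighbours $us_3$ and $u's_3$. Neither hub has an inlet.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Of two carriers of a letter, at least one is an outlet. With (P1), this gives all the statements about letters. In a doubled hub, each carrier of the doubled letter is followed under $\phi$ by two carriers of other letters, and these six codewords are distinct.

(b) One of the twins is an outlet, and so is one of their images under $\phi$. These two outlets carry different letters, so they lie in different hubs. Thus the first symbol of a twin node is carried by a non-outlet whose $\phi$-image is an outlet. The second symbol is carried by a non-outlet whose $\phi$-preimage is an outlet. A symbol with both properties would give a cycle of $\phi$ of length two.

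(c) Let $v'=vs_is_l$ with $i\ne l$. The first three symbols of $v$ and of $v'$ have at least two members in common.

Suppose that the hub is the same. By (a), a common letter has the same carrier among $v,\phi v,\phi^2v$ as among $v',\phi v',\phi^2v'$. So, up to exchanging $v$ and $v'$, we have $v'\in\{\phi v,\phi^2v\}$. Distance two then forces type I. The two codewords have the same $y$, so by (P3) they are the inlet and the unique non-inlet with that $y$. If the hub is not doubled, they lie on a cycle of $\phi$ of length three. Hence $L_z\notin\{4,5\}$.

If the hubs differ, one of $i,l$ is $n-1$, and by (a) the other is $3$. So the codewords are twins $u,u'$, named as in (b). The destination of the outlet $u$ is the hub of $u'$, which therefore has no inlet. Then the destination of $u'$ is the hub of $u$, which has no inlet either. By (b), a hub meets at most one pair of twins.
\end{proof}

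Let $E=R\setminus N(W)$, and put $\Lambda=|R|-(n-1)|W|$. Assumption~\eqref{eq:assume} says that $\Lambda\le2n$. We compute $\partial E$ from~\eqref{eq:cons} and~\eqref{eq:star}, adding back the common neighbours. The first two terms of~\eqref{eq:star} cancel along the cycles of $\phi$. Call the negative terms of $\partial E$ \emph{supplies} and the positive terms \emph{demands}. Each $v=[a,b,c,d,\dots,y,z]$ contributes four terms:
\[
\begin{array}{c|c|c|l}
\text{term}&\text{kind}&\text{node}&\text{class}\\\hline
\sigma(v)&\text{supply}&ab&z,\text{ or }y\text{ if $v$ is an inlet}\\
\eps(v)&\text{supply}&bc&\text{the source of }v\\
\delta(v)&\text{demand}&bd&z\\
\eta(v)&\text{demand}&bc&y
\end{array}
\]
A pair of type I adds a \emph{new supply} at $ac$ and a \emph{new demand} at $ba$, in the class of its hub. A pair of type II cancels $\sigma$ and $\delta$ of both its members.

The arcs of $E$ split into closed walks and walks, possibly empty, which match the supplies with the demands in each class. Fix such a matching. A matched pair \emph{saves} $2$ if its two nodes are equal. It saves $1$ if the first symbol of the supply is the second symbol of the demand. Otherwise it saves $0$. The length of its walk is at least $2$ minus its saving.

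The \emph{own supplies} of a hub are its uncancelled terms $\sigma(v)$ for non-inlets $v$, the term $\eps$ of its outlet, and its new supply. They lie in its class. We give each supply an \emph{allowance}:
\begin{itemize}
\item $2$ for the term $\sigma$ of an inlet, and for the term $\eps$ in the class of a hub with no outlet;
\item $1$ for an own supply;
\item $0$ for a term $\eps$ in a class which is not a hub.
\end{itemize}
A pair which saves more than its allowance has an \emph{excess}, and one which saves less has a \emph{deficit}, equal to the difference.

Most excesses will be paid by \emph{credits}. Let $p$ be a repeated letter. If $p$ is the second symbol of a twin node, put a credit on each $\eta(v)$ with $v(3)=p$. Otherwise put a credit on each $\eps(v)$ with $v(2)=p$. If $h$ outlets carry $p$, this takes at most $h+1\le2h$ credits.

Let $\beta_z,\gamma_z,\theta'_z,\theta_z\in\{0,1\}$ indicate whether hub $z$ has an inlet, an outlet, a pair of type I, or a member of a pair of type II. Let $D_z$ be the total deficit in class $z$. Let $x_z$ count the pairs in class $z$ which save $2$ and consist of an own supply and a term $\delta$, or of the new supply and a term $\eta$. Put
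\[
\Delta_z=L_z-2-\beta_z-\gamma_z-2\theta_z-x_z+D_z .
\]

\begin{lemma}\label{lem:ledger}
We have $\Lambda\ge2n+\sum_z\Delta_z$. If equality holds, then there is no deficit outside the classes of the hubs, every outlet's letter has exactly two carriers, one of them a non-outlet, and every credit is used. Here a credit is used only by a pair of one of two kinds:
\begin{itemize}
\item[(i)] a term $\eps$ in a class which is not a hub and a term $\eta$, with positive saving;
\item[(ii)] an own supply $\sigma$ or $\eps$ and a term $\eta$, with saving $2$; this uses the credit on $\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a class which is not a hub. Its only demands are terms $\eta$. Let $\eps(v)$ be matched there with $\eta(v')$, so that $v(1)=y(v')$. In particular $v\ne v'$ and $v\ne\phi v'$. If the saving is $1$, then $\phi v$ and $\phi^2v'$ are distinct carriers of one letter, and one of the two terms has a credit. If the saving is $2$, then $\phi v$ and $\phi v'$ are twins, and both terms have credits by Lemma~\ref{lem:struct}(b).

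Every other excess equals $1$ and comes from an own supply which saves $2$. If it is a term $\sigma$ or $\eps$ matched with $\eta(v')$, then $v'$ belongs to another hub. The node is then a twin node, and $\eta(v')$ has a credit. The new demand $ba$ cannot be at the node of an own supply: a hub with members beginning with $ab$ and with $ba$ would carry both letters twice. The remaining cases are counted by $x_z$. So the total excess is at most $\sum_z(2\gamma_z+x_z)$.

There are $\sum_z(2L_z+\theta'_z-\theta_z)$ matched pairs. The allowances add up to $\sum_z(L_z+2+\beta_z-\gamma_z+\theta'_z-\theta_z)$. Also $\Lambda=|E|-\sum_z(\theta'_z+\theta_z)$. Therefore
\[
\Lambda\ge\sum_z\bigl(3L_z-2-\beta_z+\gamma_z-2\theta_z\bigr)-\sum_z(2\gamma_z+x_z)+\sum_zD_z=2n+\sum_z\Delta_z .
\]
Equality requires that there be no other deficit, and that there be exactly $2\sum_z\gamma_z$ credits, all used. The latter forces $h=1$ and two carriers for each outlet's letter.
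\end{proof}

\begin{lemma}\label{lem:hub}
Every hub has $\Delta_z\ge0$. If $\Delta_z=0$ and $\theta_z=0$, then $\beta_z=\gamma_z=1$ and $D_z=0$, and either $L_z=4$, or $L_z=6$ and $x_z=2$.
\end{lemma}
\begin{proof}
Suppose that an own supply is at the node of $\delta(v)$. We claim that $v(2)$ is carried twice in the hub. For a supply $\sigma$ or $\eps$ this follows from $v(4)\ne v(3)$. For the new supply $ac$, if $a$ were carried only once, then $v$ would be $\phi[b,c,a,\alpha]$, which has $v(1)=c=v(4)$. Next, if the new supply is at the node of a term $\eta$, then the hub has two letters in common with another hub. By Lemma~\ref{lem:struct}(a), we conclude that $x_z\le2$ in a doubled hub and $x_z\le\theta'_z$ in any other.

In a hub which is not doubled, $\delta(v)$ can be matched without deficit only in the following ways:
\begin{itemize}
\item[(D1)] with an own supply which begins with $v(4)$;
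\item[(D2)] with the term $\sigma$ of an inlet of another hub which carries $v(2)$, in which case $\phi v$ is the outlet;
\item[(D3)] with the term $\eps$ in this class, when the hub has no outlet.
\end{itemize}

Let $\theta_z=0$. For $L_z\ge4$ the lemma follows from the bounds on $x_z$, since $x_z=0$ when $L_z\in\{4,5\}$. For $L_z=3$, (D1) is impossible, and (D2) and (D3) together serve at most one demand. So $D_z\ge2$, which gives $\Delta_z\ge1$ if $x_z=0$.

If $L_z=3$ and $x_z=1$, the new supply is matched with some $\eta(v')$. This hub has an inlet, so by (P3) $v'$ is the inlet of another hub. The two hubs share the letters $v'(2)$ and $v'(3)$. Hence our hub has an outlet, and the non-outlet which carries its letter is $\phi v'$ or $\phi^2v'$, which is not an inlet. So (D2) and (D3) are impossible, $D_z=3$, and $\Delta_z\ge1$.

Let $\theta_z=1$. Then $\beta_z=x_z=0$ and $\gamma_z=1$, so $\Delta_z=L_z-5+D_z$. The non-outlet which carries the outlet's letter lies in the partner hub, which has no inlet. So only (D1) is available. If $L_z=3$, the two uncancelled terms $\delta$ give $D_z\ge2$.

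If $L_z=4$, let $u$ be the member of the pair in this hub. For (D1), the term $\delta(\phi u)$ needs an own supply which begins with $u(1)$. But $\sigma(u)$ is cancelled, and the outlet is $u$ or $\phi u$, so its term $\eps$ begins with $u(2)$ or $u(3)$. Hence $D_z\ge1$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

The previous section shows that a regular snake has $\Lambda\ge2n$. In this section we exclude equality, and then show that an irregular snake misses more permutations.

\begin{lemma}\label{lem:reg}
The snake is not regular.
\end{lemma}
\begin{proof}
Otherwise $\Lambda=2n$, every $\Delta_z$ is zero, and the equality conditions of Lemma~\ref{lem:ledger} hold.

\emph{Step 1: there is no pair of type II.} Let $u,u'$ be any twins, at the node $pq$, with $u$ an outlet. Put $g=\phi^{-1}u$ and $g'=\phi^{-1}u'$. These are not outlets, and $\eta(g)$ and $\eta(g')$ have credits.

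Neither credit is used with saving $1$. Indeed, the only terms $\eps$ which begin with $q$ are $\eps(u)$, in the class of a hub, and $\eps(u')$, in class $p$, whereas $y(g),y(g')\ne p$. So the saving is $2$, and
\begin{equation}\label{eq:twin}
y(g)=g'(1),\quad\text{or}\quad y(g)\text{ is the hub of $u'$ and $\sigma(u')$ is an own supply}.
\end{equation}
The same holds with the primed and unprimed symbols exchanged.

For a pair of type II, the terms $\sigma(u),\sigma(u')$ are cancelled and $g,g'$ are not inlets. Then the map from sources to destinations exchanges $g(1)$ and $g'(1)$, which is impossible. By Lemma~\ref{lem:hub}, every hub now has an inlet and an outlet, and there is no deficit anywhere.

\emph{Step 2: there is no hub of size six.} Such a hub is doubled. It contains codewords which begin with $pab$ and $pa'b'$, say $v_1$ and $v'_1$, one of which is its outlet. Their images $v_2,v_2'$ under $\phi$ begin with $abp$ and $a'b'p$. The hub contains no twin, so $p$ puts its credits on the terms $\eps$ in the classes $b$ and $b'$. These must be matched with $\eta(v_2)$ and $\eta(v_2')$. Since $y(v_2)\ne b$, we get $y(v_2)=b'$ and $y(v_2')=b$.

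Let $I$ be the inlet. Its supply $\sigma(I)$ saves $2$, and we claim that it is matched with $\eta(\phi^{-1}I)$. The hub shares at most one letter with any other hub, so the only alternative is a term $\delta$ of the hub $y(I)$. In that case $I(1)$ is a common letter, and $\eta(I)$ also lies in the class of that hub. To avoid a deficit, $\eta(I)$ must be matched with an own supply with positive saving, or with the supply of an inlet at the same node. The first option makes $I(3)$ a second common letter, and the second gives twins. This proves the claim.

Hence $y(\phi^{-1}I)=y(I)$ and $\phi^{-1}I\notin\{v_2,v_2'\}$. By symmetry we may assume that $I\in\{v_1,v_2\}$. If there is a new supply, then by (P3) it comes from the pair $\phi^{-1}I,I$, and it begins with the letter of $\phi^{-1}I$.

If $I=v_1$, then only one own supply begins with $p$, which contradicts $x_z=2$. So $I=v_2$ and $y(v_1)=y(v_2)=b'$. All letters of this hub are carried by its own non-outlets, so no inlet of another hub can serve its terms $\delta$ without deficit. Thus $\delta(v_1)$ and $\delta(v_2)$ both need own supplies which begin with $a'$, and this forces $v'_1$ to be the outlet. Likewise, since $y(v'_2)=b$, the term $\delta(v_2')$ needs an own supply which begins with $a$. There is none.

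\emph{Step 3: hubs of size four.} All hubs now have size four. Give rank $i$ to the $i$th image of the outlet under $\phi$, for $0\le i\le3$. The own supplies begin with the letters of ranks $0,1,1,2,3$, with the rank of the inlet removed once. By (D1), the terms $\delta$ of ranks $0,1,2$ need the ranks $3,0,1$. So the inlet has rank $1$ or $2$.

If the inlet has rank $2$, then one of the two own supplies which begin with the letter of rank $1$ is matched with a term $\eta$, with positive saving. That letter is then repeated. Moreover, a repeated letter of rank $1$ must be the second symbol of a twin node. Otherwise it puts a credit on the term $\eps$ of the outlet, and this credit cannot be used.

Suppose that there are twins, with the notation of Step 1. Then $g$ has rank $3$ and is not an inlet. By (P3), $y(g)$ is not a hub, so $y(g)=g'(1)$ by~\eqref{eq:twin}. If $g'$ were not an inlet, we would also get $y(g')=g(1)$, which is impossible. So $g'$ is an inlet, and it has rank $2$. The letter of rank $1$ in its hub is therefore the second symbol of a twin node. The first symbol of that node is the letter $q$ of the outlet $\phi u'$. This contradicts Lemma~\ref{lem:struct}(b).

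So there are no twins, no letter of rank $1$ is repeated, and every inlet has rank $1$. The supply of an inlet can then save $2$ only with the term $\eta$ of the outlet of the same hub.

Let $o$ be any outlet, and let $v$ be the other carrier of its letter. The two credits of this letter lie on $\eps(\phi^{-1}o)$ and $\eps(\phi^{-1}v)$. By the proof of Lemma~\ref{lem:ledger}, these terms are matched with $\eta(\phi^{-2}v)$ and $\eta(\phi^{-2}o)$, respectively. The codeword $v$ does not have rank $1$. It does not have rank $2$ either, since the term $\eta$ of every outlet is already taken. So $v$ has rank $3$, and the destination of $\phi^{-2}o$ is the source of $\phi^{-1}v$.

Both of these codewords have rank $2$, and $o$ was arbitrary. Thus the map from sources to destinations preserves the set of sources of codewords of rank $2$. This set has $n/4$ elements, while the map is an $n$-cycle, a contradiction.
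\end{proof}

\begin{lemma}\label{lem:irreg}
The snake is regular.
\end{lemma}
\begin{proof}
Suppose that $e=k+j\ge1$. We repeat the count of Section~\ref{sec:count} with error terms. We still obtain $\partial E$ from~\eqref{eq:cons} and~\eqref{eq:star} by adding back the common neighbours, with multiplicity.

The first term of~\eqref{eq:star} now leaves $j(n-5)$ supplies and $j(n-5)$ demands, which we call \emph{heavy}. They lie at no more than $2j$ nodes in the classes of hubs, and by the choice of $\phi$ no node has both kinds. By Lemma~\ref{lem:few} and~\eqref{eq:assume}, there are $O(n\log n)$ other terms, and $|E|=O(n)$. Every heavy demand uses an arc of $E$ or a supply which is not heavy. Hence $j=O(\log n)$, and so $e=O(\log n)$.

Call an odd codeword \emph{plain} if it has a source and a destination, and no other odd codeword has the same source or the same destination. By Lemma~\ref{lem:few}, all but $6k$ odd codewords are plain. Call $v$ \emph{good} if $v,\phi v,\phi^2v$ are defined and plain. All but $O(e)$ odd codewords are good.

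Call the following terms \emph{stray}: the $2j$ terms left by the second term of~\eqref{eq:star}, the other non-heavy terms of codewords which are not good, and the terms due to common neighbours of two codewords which are not both good. By Lemma~\ref{lem:few} there are $O(e^2)$ stray terms.

Properties (P1)--(P3) hold for plain codewords. The classification of common neighbours in Lemma~\ref{lem:struct}, and of excesses in Lemma~\ref{lem:ledger}, uses only these properties of $v,\phi v,\phi^2v$ for the codewords $v$ involved. So both remain valid for good codewords. Define $L_z$ and the indicators by counting good codewords, and define the credits by counting plain carriers. Then $\sum_zL_z\ge n-O(e)$, and there are at most $2\sum_z\gamma_z+O(e)$ credits.

Give allowance $2$ to stray supplies and allowance $1$ to heavy supplies. Pairs which contain a stray term have total excess $O(e^2)$. A pair which contains a heavy term lies in the class of a hub, where all allowances are at least $1$. So it has an excess only if its two nodes are equal. A given node of a given class has $O(1)$ terms which are neither stray nor heavy, since at most two plain codewords begin with a given node and at most two in a hub carry a given letter. These pairs therefore add $O(j)$ to the excess.

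Only $O(e^2)$ hubs contain a codeword which is not good or have a stray term in their class. For each of them, $\Delta_z\ge-O(1)$, and the formula for the allowances of the other supplies is correct up to $O(1)$. The other hubs have no heavy terms, and the proof of Lemma~\ref{lem:hub} gives $\Delta_z\ge0$ for them.

Each heavy supply adds $2$ to twice the number of pairs and only $1$ to the allowances. The computation of Lemma~\ref{lem:ledger} now gives $\Lambda\ge2n+j(n-5)-O(e^2)$. Hence
\[
|R|-|W|=(n-2)(n+k)+\Lambda\ge n^2+e(n-5)-O(e^2)>n^2,
\]
which contradicts~\eqref{eq:assume}.
\end{proof}

Lemmas~\ref{lem:reg} and~\ref{lem:irreg} show that no $\mK$-snake has $n!/2-n^2$ or more codewords. Together with Theorem~\ref{thm:lower}, this proves the main result.

\begin{theorem}
For every sufficiently large even $n$, the largest $\mK$-snake in $S_n$ has exactly $\frac{n!}{2}-n^2-1$ codewords.
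\end{theorem}

\section{Conclusions and Future Research}\label{sec:concl}

We have determined the largest size of a snake-in-the-box code for rank modulation under Kendall's $\tau$-metric for all large even $n$. The optimal codes constructed here contain $n$ odd permutations. They miss the $n(n-1)$ neighbours of these permutations, and $2n+1$ further even permutations which restore the conservation law. The following problems remain open.
\begin{enumerate}
\item Find the least even $n$ from which the formula holds. Our proof needs a very large $n$, and the formula fails for $n=4$.
\item Determine $M_6$, for which Holroyd's bound is $M_6\ge315$.
\item Find optimal codes for even $n$ with efficient successor, ranking and unranking functions.
\item Determine the largest size when the code is not required to be cyclic.
\end{enumerate}

\end{document}
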